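\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\A}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\I}{\mathcal I}
\newcommand*{\Sec}{\mathfrak S}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cred}{\mathrm C^*_{\mathrm r}}
\newcommand*{\Cc}{\mathrm{C_c}}
\newcommand*{\Cz}{\mathrm C_0}
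\newcommand*{\Cb}{\mathrm{C_b}}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\braket}[2]{\langle#1\mid#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A universal property for non-Hausdorff groupoids]
{A universal property for C*-algebras of non-Hausdorff groupoids,
automatic continuity, and change of Haar system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a universal property for the section $\Cst$-algebras of Fell bundles over locally compact groupoids that need not be Hausdorff. It describes all representations on Hilbert modules and needs no continuity assumption: every $^*$-representation of the convolution algebra, even by densely defined operators, is bounded by the $I$-norm. So the full $\Cst$-algebra is the enveloping $\Cst$-algebra of an abstract $^*$-algebra. We then show that the full and reduced $\Cst$-algebras of a second countable groupoid are independent of the Haar system up to isomorphism, not merely up to Morita equivalence. This fails without a countability assumption.
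\end{abstract}
\maketitle

\section{Introduction}

The $\Cst$-algebra of a locally compact groupoid $G$ with a Haar system $\alpha$ is a completion of a convolution algebra, and much of the work with it goes through a description of its representations. For second countable groupoids and separable Hilbert spaces, this is provided by Renault's Disintegration Theorem \cite{Renault}; see \cite{MW} for a detailed proof that allows non-Hausdorff groupoids. Buss, Holkar and Meyer \cite{BHM1} replaced the measure theory in this theorem by a unitary between two Hilbert modules. This gave them a universal property of $\Cst(G,\alpha)$, which they have recently extended to Fell bundles \cite{BHM2}. Both articles assume $G$ to be Hausdorff and defer the general case to a sequel. Both assume representations of the convolution algebra to be continuous in the inductive limit topology. And \cite{BHM1} leaves open whether the Haar system, which is part of the universal property, affects the isomorphism class of the $\Cst$-algebra. We are going to settle these three points.

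If $G$ is not Hausdorff, there is no useful algebra $\Cz(G)$, and the natural inner products on the convolution algebra need not be continuous functions on $G^0$ (see \cite{KS}). The route proposed in \cite{BHM1} passes through bigroupoids. We use a family of unitaries instead, one for each Hausdorff open subset of $G$. Our main result, Theorem~\ref{the:main}, identifies such families with the representations of the section $\Cst$-algebra of any Fell bundle over $G$. The bundle need not be saturated, and there are no countability assumptions. For \'etale groupoids, disintegration theorems without Hausdorffness and second countability are proved in \cite{BKM,Neshveyev}.

Theorem~\ref{the:main} also says that the continuity assumption is redundant. Every $^*$-representation of the convolution algebra is bounded by the $I$-norm. This is known for discrete twisted dynamical systems \cite{Huang} and for \'etale groupoids \cite{CZ,BKM,Neshveyev}. It is also clear for compact groups, where the convolution algebra is a Banach $^*$-algebra. We have not found it in the literature even for general locally compact groups. The square root lemma for Banach $^*$-algebras \cite{Ford} does not apply because the supports of convolution powers grow. Our substitute is a sum of finitely many squares, each with small support (Lemma~\ref{lem:squares}).

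For a fixed groupoid, different Haar systems are known to give Morita equivalent $\Cst$-algebras \cite{MRW,BHM1}. They are known to give isomorphic ones for transitive, second countable groupoids \cite{MRW}. Buneci \cite{Buneci} proves an isomorphism theorem for certain related $\Cst$-algebras of groupoids with a proper orbit space. We prove that the two $\Cst$-algebras are isomorphic whenever both are $\sigma$-unital (Theorem~\ref{the:Haar}). This holds for full and reduced $\Cst$-algebras and covers all second countable groupoids. It is not enough that one of the two is $\sigma$-unital (Example~\ref{exa:pair}).

Several ingredients are adapted from earlier work. The formula for the integrated form and the construction of the unitary in Section~\ref{sec:disintegrate} come from \cite{BHM1}. The treatment of unsaturated bundles by Hilbert submodules comes from \cite{BHM2}. Section~\ref{sec:Haar} uses approximate units of the type introduced in \cite{MRW} and a linking groupoid as in \cite{SW}.

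Throughout, $G$ is a topological groupoid whose unit space $G^0$ is Hausdorff and in which each point has a compact Hausdorff neighbourhood. We fix a Haar system $\alpha$ and a Fell bundle $\A$ over $G$. Section~\ref{sec:prelim} explains these notions, and Section~\ref{sec:universal} states the universal property. We prove automatic continuity in Section~\ref{sec:automatic}. Sections \ref{sec:integrate} and~\ref{sec:disintegrate} integrate and disintegrate representations, and Section~\ref{sec:back} completes the proof of the main theorem. Section~\ref{sec:Haar} compares different Haar systems.

\section{Charts, Fell bundles and continuous families of measures}
\label{sec:prelim}

A \emph{chart} is a Hausdorff open subset of $G$. Charts are locally compact and cover $G$. The fibres $G^x=r^{-1}(x)$ and $G_x=s^{-1}(x)$ are closed. They are Hausdorff because points in $G$ are closed and the diagonal in $G^x\times G^x$ is given by the conditions $s(g)=s(h)$ and $gh^{-1}=x$.

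\begin{lemma}
\label{lem:charts}
\begin{enumerate}
\item Each compact subset $C\subseteq G^0$ lies in a chart.
\item Let $K\subseteq V$ and $K'\subseteq V'$ be compact subsets of charts. Then $K$ and $K'$ have finite covers by charts $W_i\subseteq V$ and $W'_j\subseteq V'$ such that each $W_i^{-1}W'_j$ lies in a chart.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta\subseteq G\times G$ be the diagonal. The set $R=\overline\Delta\setminus\Delta$ is closed because it is obtained from $\overline\Delta$ by removing $V\times V$ for all charts $V$. It misses $C\times C$ because $r$ separates distinct units. By the tube lemma, $R$ misses $N\times N$ for some open set $N\supseteq C$. Then $N$ is a chart.

Since $G^0$ is Hausdorff and the groupoid operations are continuous, we may cover $K\times K'$ by finitely many open rectangles $P_m\times Q_m\subseteq V\times V'$ such that $P_m^{-1}Q_m$ lies in a chart or is empty. The sets $\bigcap\{P_m:g\in P_m\}$ for $g\in K$ and $\bigcap\{Q_m:h\in Q_m\}$ for $h\in K'$ are as required in~(2).
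\end{proof}

All Banach bundles are upper semicontinuous and have a continuous local section through each point. Let $\B$ be a Banach bundle over a locally compact Hausdorff space $X$. A sequence in $\Cc(X,\B)$ \emph{converges} if it converges uniformly with supports in a fixed compact set. Continuity of linear maps on $\Cc(X,\B)$ refers to this convergence; it is the same as continuity in the inductive limit topology. A set is \emph{total} if its linear span is dense. The following standard lemma justifies all our claims about total sets of sections.

\begin{lemma}
\label{lem:dense}
Let $\mathcal C\subseteq\Cc(X)$ be a dense subalgebra of $\Cz(X)$ and let $\Gamma\subseteq\Cc(X,\B)$ be a subspace with $\mathcal C\Gamma\subseteq\Gamma$. Let $u\in\Cc(X,\B)$ be such that $u(x)$ lies in the closure of $\{v(x):v\in\Gamma\}$ for all $x$. Then a sequence in $\Gamma$ converges to $u$.
\end{lemma}

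\begin{proof}
Choose $\chi\in\mathcal C$ without zeros on $\supp u$. The uniform closure of $\Gamma$ is a $\Cz(X)$-module. So it contains $u/\chi$ by a partition of unity argument. Multiply an approximating sequence by $\chi$.
\end{proof}

Let $q\colon X\to Y$ be a continuous map between locally compact Hausdorff spaces. A \emph{continuous family of measures} $\lambda$ along $q$ consists of positive Radon measures $\lambda_y$ on $q^{-1}(y)$ such that integration defines a map $\lambda\colon\Cc(X)\to\Cc(Y)$. Such families may be composed, pulled back, and restricted to open subsets. For a Banach bundle $\B$ over $Y$, integration is a continuous map $\Cc(X,q^*\B)\to\Cc(Y,\B)$ because the sections $\chi\cdot(u\circ q)$ with $\chi\in\Cc(X)$ and $u\in\Cc(Y,\B)$ are total.

The Haar system $\alpha$ is a left invariant family of Radon measures $\alpha^x$ with support $G^x$ that restricts to a continuous family along $r$ on each chart. Let $\tilde\alpha_x$ be the image of $\alpha^x$ under inversion. As in \cite[Section~3]{BHM1}, we define maps on the space $G^2$ of composable pairs by
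\[
d_0(g,h)=h,\qquad d_1(g,h)=gh,\qquad d_2(g,h)=g,\qquad v_0(g,h)=r(g),
\]
and families of measures $\lambda_i$ along $d_i$ by
\begin{gather*}
\lambda_0(f)(h)=\int f(g,h)\dd\tilde\alpha_{r(h)}(g),\qquad
\lambda_2(f)(g)=\int f(g,h)\dd\alpha^{s(g)}(h),\\
\lambda_1(f)(k)=\int f(g,g^{-1}k)\dd\alpha^{r(k)}(g).
\end{gather*}
Invariance and Fubini's Theorem give
\begin{equation}
\label{eq:mu}
\mu_0:=\alpha\circ\lambda_1=\alpha\circ\lambda_2,\qquad
\mu_1:=\alpha\circ\lambda_0=\tilde\alpha\circ\lambda_2,\qquad
\mu_2:=\tilde\alpha\circ\lambda_0=\tilde\alpha\circ\lambda_1.
\end{equation}
Each of these identities takes place on a product of two fibres of $r$ or $s$. So the proof in \cite{BHM1} does not need $G$ to be Hausdorff.

The Fell bundle $\A$ is a Banach bundle over $G$ with a continuous, associative, bilinear multiplication $\A_g\times\A_h\to\A_{gh}$ and a continuous, conjugate-linear, antimultiplicative involution $\A_g\to\A_{g^{-1}}$. These satisfy $\norm{ab}\le\norm a\norm b$, $\norm{a^*a}=\norm a^2$ and $a^*a\ge0$ in $\A_{s(g)}$ for $a\in\A_g$. Products of subspaces will mean closed linear spans. Put $A=\Cz(G^0,\A)$ and $\I_g=\A_g\A_g^*$. This is an ideal in $\A_{r(g)}$ with $\I_g\A_g=\A_g$. Since $\A_g^*\A_{gh}\subseteq\A_h$, it follows that
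\begin{equation}
\label{eq:fibres}
\A_g\A_h=\I_g\A_{gh}.
\end{equation}
For a chart $V$, let $\Cc(V,\I)$ consist of all $b\in\Cc(V,r^*\A)$ with $b(g)\in\I_g$ for all $g$. Juxtaposition of sections denotes the pointwise product. We write $u^\dagger(x)=u(x)^*$ and $\abs u(x)=\norm{u(x)}$.

Extend the sections in $\Cc(V,\A)$ by zero, and let $\Sec=\Sec(G,\A)$ be the sum of these spaces for all charts $V$. A linear map on $\Sec$ is \emph{continuous} if it is so on each $\Cc(V,\A)$.

\begin{lemma}
\label{lem:fibre}
Let $X$ be locally compact Hausdorff and let $q\colon X\to G$ be continuous. Let $\lambda$ be a family of measures on the fibres of $q$ that is continuous along $q^{-1}(V)\to V$ for each chart $V$. Then $\lambda$ maps $\Cc(X,q^*\A)$ to $\Sec$, and $L\circ\lambda$ is continuous for any continuous linear map $L$ from $\Sec$ to a normed space.
\end{lemma}

\begin{proof}
On a given compact subset of $X$, use a finite partition of unity subordinate to the sets $q^{-1}(V)$.
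\end{proof}

In particular, $\Sec$ is closed under the operations
\[
f_1*f_2(k)=\int f_1(g)f_2(g^{-1}k)\dd\alpha^{r(k)}(g),\qquad f^*(g)=f(g^{-1})^*.
\]
They make it a $^*$-algebra, and
\[
\norm f_I=\max\bigl\{\norm{\alpha(\abs f)}_\infty,\norm{\tilde\alpha(\abs f)}_\infty\bigr\}
\]
is a submultiplicative norm. We shall often use that
\begin{equation}
\label{eq:star}
f_1^**f_2(h)=\int f_1(g)^*f_2(gh)\dd\tilde\alpha_{r(h)}(g).
\end{equation}
Let $\Cst(G,\A,\alpha)$ be the Hausdorff completion of $\Sec$ in the largest $\Cst$-seminorm below $\norm\cdot_I$. We omit $\A$ if it is the trivial line bundle.

\section{The universal property}
\label{sec:universal}

Let $\F$ be a Hilbert module over a $\Cst$-algebra $D$. A \emph{representation} of a $^*$-algebra on $\F$ is a nondegenerate $^*$-homomorphism to the algebra $\Bound(\F)$ of adjointable operators. No continuity is assumed. Let $\varphi$ be a representation of $A$ on $\F$. We extend it to multipliers, so that it is also defined on $\Cz(G^0)$.

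Let $X$ be locally compact Hausdorff, let $\kappa\colon X\to G$ be continuous, and let $\mu$ be a continuous family of measures along $s\circ\kappa$. Let $\F[X,\kappa,\mu]$ be the Hausdorff completion of $\Cc(X,\kappa^*\A)\odot\F$ for the inner product
\[
\braket{u\otimes\xi}{v\otimes\eta}=\braket{\xi}{\varphi(\mu(u^\dagger v))\eta}.
\]
The creation operators $T_u\xi=u\otimes\xi$ are adjointable, and $T_u^*T_v=\varphi(\mu(u^\dagger v))$. Elements $b$ of $\Cz(X,(r\circ\kappa)^*\A)$ or $\Cb(X)$ act by pointwise multiplication operators $M_b$, and these actions are nondegenerate.

For a chart $V$, put $\F^s_V=\F[V,\id,\tilde\alpha]$. Let $\F^r_V\subseteq\F[V,r,\alpha]$ be the closed linear span of $b\otimes\xi$ for $b\in\Cc(V,\I)$ and $\xi\in\F$. If $W\subseteq V$ is open, then $\F^s_W=\Cz(W)\F^s_V$ and $\F^r_W=\Cz(W)\F^r_V$. A scalar function $\chi\in\Cc(V)$ also has a creation operator $T_\chi\colon\F\to\F[V,r,\alpha]$, defined by $T_\chi\varphi(a)\xi=\chi\cdot(a\circ r)\otimes\xi$. The formula for $T_u^*T_v$ remains valid for these operators.

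\begin{definition}
\label{def:data}
The \emph{data of a representation} of $(G,\A,\alpha)$ on $\F$ is a representation $\varphi$ of $A$ on $\F$ and a family $U$ of unitaries $U_V\colon\F^s_V\to\F^r_V$, one for each chart $V$. We require that $U_V$ intertwines the actions of $\Cz(V,r^*\A)$ and restricts to $U_W$ if $W\subseteq V$.
\end{definition}

By nondegeneracy, $U_V$ intertwines the actions of $\Cb(V)$ as well. We now pull these unitaries back to $G^2$. For charts $V_0,V_1,V_2$, let
\begin{equation}
\label{eq:X}
X=\{(g,h)\in G^2:h\in V_0,\ gh\in V_1,\ g\in V_2\}.
\end{equation}
This is a locally compact Hausdorff space, and $\lambda_i$ restricts to a continuous family along $d_i\colon X\to V_i$. Put
\[
\E_0=\F[X,v_0,\mu_0],\qquad \E_1=\F[X,d_2,\mu_1],\qquad \E_2=\F[X,d_1,\mu_2].
\]
Let $\E_2'\subseteq\E_2$ be the closed linear span of those $w\otimes\xi$ with $w(g,h)\in\A_g\A_h$ for all $(g,h)\in X$. Let $\kappa_0=d_2$ and $\kappa_1=\kappa_2=v_0$. For $c\in\Cc(X,\kappa_i^*\A)$, define an operator $S^i_c$ on both $\F^s_{V_i}$ and $\F^r_{V_i}$ by
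\[
S^i_c(z\otimes\xi)=c\cdot(z\circ d_i)\otimes\xi.
\]
In the case $i=0$, it maps these two modules to $\E_2$ and $\E_1$, respectively. For $i=1$ the targets are $\E_2$ and $\E_0$, and for $i=2$ they are $\E_1$ and $\E_0$. In all cases, \eqref{eq:mu} gives
\[
\braket{S^i_c\zeta}{S^i_{c'}\zeta'}=\braket{\zeta}{M_{\lambda_i(c^\dagger c')}\zeta'}.
\]
Since $U_{V_i}$ commutes with the multiplication operators, the formula $d_i^*(U)S^i_c\zeta=S^i_cU_{V_i}\zeta$ defines isometries. By Lemma~\ref{lem:dense}, their domains are as follows:
\[
d_0^*(U)\colon\E_2'\to\E_1,\qquad d_1^*(U)\colon\E_2\to\E_0,\qquad d_2^*(U)\colon\E_1\to\E_0.
\]

\begin{definition}
\label{def:rep}
The pair $(\varphi,U)$ is a \emph{representation} of $(G,\A,\alpha)$ if, for all charts $V_0,V_1,V_2$,
\begin{equation}
\label{eq:cocycle}
d_1^*(U)=d_2^*(U)\circ d_0^*(U)\qquad\text{on }\E_2'.
\end{equation}
\end{definition}

If $G$ is Hausdorff, then $U_G$ determines the whole family. For the trivial line bundle, we then recover the definition in \cite[Section~3]{BHM1}. If $\A$ is saturated, then $\F^r_V=\F[V,r,\alpha]$ and $\E_2'=\E_2$.

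\subsection{Formulation of the universal property}

We also want to cover densely defined representations. The following definition is the one in \cite[Section~5]{BHM1} with the continuity axiom deleted.

\begin{definition}
\label{def:prerep}
Let $\iota\colon\F_0\to\F$ be a linear map with dense image. A \emph{pre-representation} of $\Sec$ is a linear map $L$ from $\Sec$ to the space of all linear maps $\F_0\to\F$, such that the vectors $L(f)\xi$ are total in $\F$ and
\begin{equation}
\label{eq:prerep}
\braket{L(f_1)\xi}{L(f_2)\eta}=\braket{\iota(\xi)}{L(f_1^**f_2)\eta}
\end{equation}
for all $f_1,f_2\in\Sec$ and $\xi,\eta\in\F_0$.
\end{definition}

\begin{theorem}
\label{the:main}
Let $G$ be a locally compact, not necessarily Hausdorff groupoid with Hausdorff unit space and a Haar system $\alpha$. Let $\A$ be a Fell bundle over $G$ and let $\F$ be a Hilbert module over a $\Cst$-algebra $D$. There are bijections between
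\begin{enumerate}
\item representations $(\varphi,U)$ of $(G,\A,\alpha)$ on $\F$;
\item representations of $\Cst(G,\A,\alpha)$ on $\F$;
\item representations $L$ of the abstract $^*$-algebra $\Sec(G,\A)$ on $\F$.
\end{enumerate}
They are given by restriction from \textup{(2)} to \textup{(3)} and by $L(b^\dagger u)=T_b^*U_VT_u$ for charts $V$, $b\in\Cc(V,r^*\A)$ and $u\in\Cc(V,\A)$. Each pre-representation is of the form $f\mapsto L(f)\circ\iota$ for a unique $L$ as in \textup{(3)}.

An isometry of Hilbert $D$-modules intertwines two representations of one type if and only if it intertwines the corresponding representations of the other types. The bijections commute with tensoring by $\Cst$-correspondences from $D$ to other $\Cst$-algebras. The bijections between \textup{(1)} and \textup{(2)} with these two properties determine $\Cst(G,\A,\alpha)$ up to a canonical isomorphism.
\end{theorem}

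\subsection{The regular representations}

For $x\in G^0$, the form $(f_1,f_2)\mapsto f_1^**f_2(x)$ on $\Sec$ is positive by \eqref{eq:star}. Its Hausdorff completion is the Hilbert $\A_x$-module $L^2(G_x,\A,\tilde\alpha_x)$, on which $\Sec$ acts by left convolution. These operators are adjointable and bounded by the $I$-norm; for instance, this follows from Theorem~\ref{the:automatic} and Corollary~\ref{cor:envelope} below. The supremum of their norms over all $x\in G^0$ defines the reduced $\Cst$-algebra $\Cred(G,\A,\alpha)$.

\section{Automatic continuity}
\label{sec:automatic}

Adjoin a unit $1$ to $\Sec$, and let $\Sigma$ be the cone of finite sums of elements $y^**y$ in this unitisation.

\begin{lemma}
\label{lem:squares}
Let $K$ be a compact subset of a chart $V$. There is $t>0$ such that $t\norm f_\infty\cdot1-f-f^*\in\Sigma$ for all $f\in\Cc(V,\A)$ with support in $K$.
\end{lemma}

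\begin{proof}
Let $C=s(K)$. By Lemma~\ref{lem:charts}, $C$ lies in a chart $N$. Let $M\subseteq N$ be a compact neighbourhood of $C$, and let $M'=M\cap r^{-1}(C)\cap s^{-1}(C)$. Let $E\subseteq\Cc(N,\A)$ be the Banach space of sections that vanish outside $M'$, with the supremum norm.

Call a chart $W$ \emph{small} if $W^{-1}W\subseteq M$. Any $g\in s^{-1}(C)$ has a basis of small neighbourhoods because $g^{-1}g$ is an interior point of $M$. Let $W$ be small and let $u,v\in\Cc(W,\A)$ vanish outside $s^{-1}(C)$. Then $u^**v$ is an integral along the fibres of the map $W\times_{r,r}W\to N$, $(g,k)\mapsto g^{-1}k$. So it is a continuous section on $N$, and it vanishes outside $M'$. Hence
\begin{equation}
\label{eq:small}
u^**v\in E,\qquad\norm{u^**v}_\infty\le\norm{\tilde\alpha(\abs u)}_\infty\norm v_\infty.
\end{equation}

Choose $\sigma_1,\dots,\sigma_n\in\Cc(V)$ and $\rho_1,\dots,\rho_m\in\Cc(N)$, each with support in a small chart, such that $\sum\sigma_j=1$ on $K$ and $\sum\rho_i=1$ on $M'$. For $f$ with support in $K$ and $z\in E$, put
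\[
P(f)=\sum_j(\sigma_jf)^**(\sigma_jf),\qquad Q(z)=\sum_i(\rho_iz)^**(\rho_iz).
\]
By \eqref{eq:small}, both belong to $E$, and there is $c>0$ with
\[
\norm{P(f)}_\infty\le c\norm f_\infty^2,\qquad
\norm{Q(z)-Q(z')}_\infty\le c\,(\norm z_\infty+\norm{z'}_\infty)\norm{z-z'}_\infty.
\]
Let $\delta=1/(2c)$ and assume $\norm f_\infty\le\delta$. Then $z\mapsto\frac12(P(f)+Q(z))$ maps the closed $\delta$-ball in $E$ into itself and has Lipschitz constant at most $1/2$ there. Let $z$ be its fixed point. It is a self-adjoint element of $\Sec$ because $P(f)$ and $Q(z)$ are. Therefore,
\begin{multline*}
\sum_j(1-\sigma_jf)^**(1-\sigma_jf)+\sum_i(1-\rho_iz)^**(1-\rho_iz)\\
=\bigl(n-f-f^*+P(f)\bigr)+\bigl(m-2z+Q(z)\bigr)=m+n-f-f^*.
\end{multline*}
The lemma follows with $t=(m+n)/\delta$ by scaling $f$.
\end{proof}

\begin{theorem}
\label{the:automatic}
Let $\F_1\subseteq\F$ be a dense linear subspace. Let $\pi$ be an algebra homomorphism from $\Sec$ to the linear maps $\F_1\to\F_1$ with $\braket{\pi(f)\xi}{\eta}=\braket{\xi}{\pi(f^*)\eta}$ for all $f\in\Sec$ and $\xi,\eta\in\F_1$. Then each $\pi(f)$ extends to an adjointable operator, and $\pi\colon\Sec\to\Bound(\F)$ is continuous.
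\end{theorem}

\begin{proof}
Extend $\pi$ to the unitisation. Then $\braket\xi{\pi(y)\xi}\ge0$ for $y\in\Sigma$ and $\xi\in\F_1$. Given $f\in\Sec$, write $\frac12f^**f$ as a finite sum of sections supported in charts. Lemma~\ref{lem:squares} for these summands gives $t'>0$ with $t'-f^**f\in\Sigma$. So $\braket{\pi(f)\xi}{\pi(f)\xi}\le t'\braket\xi\xi$. Thus $\pi(f)$ extends to a bounded operator on $\F$, and the extension of $\pi(f^*)$ is its adjoint. For $K$, $t$ and $f$ as in Lemma~\ref{lem:squares}, we now get $\pi(f)+\pi(f)^*\le t\norm f_\infty$. The same holds for $-f$ and $\pm\mathrm if$. Hence $\norm{\pi(f)}\le t\norm f_\infty$.
\end{proof}

\begin{corollary}
\label{cor:prerep}
For any pre-representation $L$, there is a unique representation $\pi$ of $\Sec$ on $\F$ with $L(f)=\pi(f)\circ\iota$ for all $f\in\Sec$. It is continuous.
\end{corollary}

\begin{proof}
Let $\F_1$ be the linear span of the vectors $L(f)\xi$. By \eqref{eq:prerep},
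\[
\braket{L(f*f_1)\xi}{L(f_2)\eta}=\braket{L(f_1)\xi}{L(f^**f_2)\eta}.
\]
Since $\F_1$ is dense, $\pi(f)L(f_1)\xi=L(f*f_1)\xi$ is well defined on $\F_1$, and Theorem~\ref{the:automatic} applies. Next,
\[
\braket{\pi(f)\iota(\xi)}{L(f_2)\eta}=\braket{\iota(\xi)}{L(f^**f_2)\eta}=\braket{L(f)\xi}{L(f_2)\eta}.
\]
So $\pi(f)\iota(\xi)=L(f)\xi$. This implies that $\pi$ is nondegenerate. It is unique because $\iota$ has dense image.
\end{proof}

\section{Integration}
\label{sec:integrate}

Let $(\varphi,U)$ be as in Definition~\ref{def:data}. We do not assume \eqref{eq:cocycle} for the moment. For a chart $V$ and $f\in\Cc(V,\A)$, choose $\chi\in\Cc(V)$ with $\chi=1$ on $\supp f$, and put
\[
L_V(f)=T_\chi^*U_VT_f.
\]
This is a bounded module map on $\F$. If $\chi'$ is another choice, then $T_\chi^*U_VT_f=T_\chi^*U_VM_{\overline{\chi'}}T_f=T_{\chi\chi'}^*U_VT_f$. So the choice does not matter. Hence $L_V$ is linear and restricts to $L_W$ for $W\subseteq V$. If $b$ is in $\Cc(V,r^*\A)$ or $\Cc(V)$, then $T_b=M_bT_\chi$ for $\chi=1$ on $\supp b$. Therefore,
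\begin{equation}
\label{eq:coefficient}
T_b^*U_VT_u=L_V(b^\dagger u)\qquad\text{for all }u\in\Cc(V,\A).
\end{equation}

Sections from different charts may cancel in $\Sec$. The next proposition shows that the maps $L_V$ respect this cancellation.

\begin{proposition}
\label{pro:glue}
There is a unique linear map $L$ on $\Sec$ that extends all $L_V$. It satisfies $\norm{L(f)}\le\norm f_I$.
\end{proposition}

\begin{proof}
Fix a state $\omega$ on $D$ and $\xi,\eta\in\F$ of norm at most $1$. Let $\nu_\xi$ be the Radon measure on $G^0$ given by $\psi\mapsto\omega(\braket\xi{\varphi(\psi)\xi})$, and define $\nu_\eta$ likewise. Both have mass at most $1$. For a bounded Borel function $p$ on $G$ that vanishes outside a compact set, put
\[
m(p)=\frac12\int\alpha(p)\dd\nu_\xi+\frac12\int\tilde\alpha(p)\dd\nu_\eta.
\]
The integrands are Borel functions, and on each chart, $m$ is integration against a Radon measure. Indeed, this follows for characteristic functions of relatively compact open subsets of a chart by monotone convergence for nets of continuous functions. It extends to their Borel subsets by Dynkin's lemma, and a compact subset of $G$ is covered by finitely many such sets.

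If $f=\sum f_i$ with $f_i\in\Cc(V_i,\A)$, then $\abs f$ is upper semicontinuous on each piece of the finite Borel partition generated by the $V_i$. So $\abs f$ is Borel, and $m(\abs f)\le\norm f_I$. Put $\ell_V(f)=\omega(\braket\xi{L_V(f)\eta})$. We claim that
\begin{equation}
\label{eq:glue}
\Bigl\lvert\sum_{i=1}^n\ell_{V_i}(f_i)\Bigr\rvert\le m(\abs f)\qquad\text{for }f=\sum_{i=1}^nf_i,\quad f_i\in\Cc(V_i,\A).
\end{equation}

First let $n=1$ and $V=V_1$. Let $\chi\in\Cc(V)$ satisfy $\chi\ge0$, $\chi^2\ge\abs f$ and $\chi>0$ on $\supp f$. Then $L_V(f)=T_\chi^*U_VT_{f/\chi}$ by \eqref{eq:coefficient}. We have $T_\chi^*T_\chi=\varphi(\alpha(\chi^2))$ and $T_{f/\chi}^*T_{f/\chi}\le\varphi(\tilde\alpha(\chi^2))$. So the Cauchy--Schwarz inequality gives $\abs{\ell_V(f)}\le m(\chi^2)$. The infimum of $m(\chi^2)$ over all such $\chi$ is $m(\abs f)$ because $\abs f$ is upper semicontinuous on $V$.

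Now let $n>1$ and $\eps>0$. Put $O=V_n\cap(V_1\cup\dots\cup V_{n-1})$. Inner regularity and a partition of unity in $V_n$ give nonnegative functions $\rho_i\in\Cc(V_n\cap V_i)$ for $i<n$ such that $\rho=\sum\rho_i\le1$ and $m(1_O(1-\rho)\abs{f_n})<\eps$. Put
\[
f_i'=f_i+\rho_if_n\quad\text{for }i<n,\qquad f_n'=(1-\rho)f_n,\qquad f'=\sum_{i<n}f_i'.
\]
Replacing each $f_i$ by $f_i'$ changes neither side of \eqref{eq:glue}. We have $f=f'+f_n'$, and at each point outside $O$, one of the two summands vanishes. So $\abs{f'}+\abs{f_n'}\le\abs f+2\cdot1_O\abs{f_n'}$. By induction, the left side of \eqref{eq:glue} is at most $m(\abs{f'})+m(\abs{f_n'})\le m(\abs f)+2\eps$. This proves \eqref{eq:glue}.

Let $T=\sum L_{V_i}(f_i)$. If $T\eta\ne0$, then \eqref{eq:glue} for $\xi=T\eta/\norm{T\eta}$ and all states $\omega$ gives $\norm{T\eta}\le\norm f_I$. In particular, $T=0$ if $f=0$.
\end{proof}

\begin{lemma}
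\label{lem:nondegenerate}
The vectors $L(f)\xi$ are total in $\F$. If $a\in A$ and $f\in\Sec$, then $\varphi(a)L(f)=L(af)$, where $af=(a\circ r)\cdot f$.
\end{lemma}

\begin{proof}
The second claim follows from \eqref{eq:coefficient} and $\varphi(a)T_\chi^*=T^*_{\chi\cdot(a^*\circ r)}$. Since $U_V$ is onto $\F^r_V$, the closed linear span of the vectors $T_b^*U_VT_u\xi$ contains $T_b^*T_{b'}\xi=\varphi(\alpha(b^\dagger b'))\xi$ for all $b,b'\in\Cc(V,\I)$. The sections $\alpha(b^\dagger b')$ for all charts span a $\Cc(G^0)$-submodule of $A$. It is dense in each fibre $\A_x$ because $\I_x=\A_x$ and we may concentrate $b'$ near the unit $x$, which lies in the support of $\alpha^x$. So it is dense in $A$, and the first claim follows because $\varphi$ is nondegenerate.
\end{proof}

\begin{proposition}
\label{pro:cocycle}
The pair $(\varphi,U)$ satisfies \eqref{eq:cocycle} if and only if $L$ satisfies \eqref{eq:prerep} with $\iota=\id_\F$. This happens if and only if $L$ is a representation of $\Sec$.
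\end{proposition}

\begin{proof}
The last statement follows from Lemma~\ref{lem:nondegenerate} and Corollary~\ref{cor:prerep}. Fix $X$ as in \eqref{eq:X}. Condition \eqref{eq:cocycle} for $X$ is equivalent to
\begin{equation}
\label{eq:weak}
\braket{d_2^*(U)\zeta_1}{d_1^*(U)\zeta_2}=\braket{\zeta_1}{d_0^*(U)\zeta_2}\qquad\text{for }\zeta_1\in\E_1,\ \zeta_2\in\E_2'.
\end{equation}
Indeed, \eqref{eq:cocycle} implies \eqref{eq:weak} because $d_2^*(U)$ is an isometry. For the converse, take $\zeta_1=d_0^*(U)\zeta_2$ and expand the inner product of $d_2^*(U)\zeta_1-d_1^*(U)\zeta_2$ with itself.

We evaluate \eqref{eq:weak} on suitable vectors. Let $a_1,a_2\in\Cc(V_2,\I)$ and $\chi_1,\chi_2\in\Cc(V_1)$ satisfy $(\supp a_j)^{-1}\supp\chi_j\subseteq V_0$ for $j=1,2$. Then $c_j(g,h)=a_j(g)\chi_j(gh)$ defines $c_j\in\Cc(X,v_0^*\A)$. For $u_1\in\Cc(V_2,\A)$, $u_2\in\Cc(V_1,\A)$ and $\xi,\eta\in\F$, put
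\begin{align*}
w_1(g,h)&=c_1(g,h)u_1(g),&\zeta_1&=w_1\otimes\xi=S^2_{c_1}T_{u_1}\xi,&f_1&=a_2^\dagger a_1u_1,\\
w_2(g,h)&=c_2(g,h)u_2(gh),&\zeta_2&=w_2\otimes\eta=S^1_{c_2}T_{u_2}\eta,&f_2&=\overline{\chi_1}\chi_2u_2.
\end{align*}
By \eqref{eq:fibres} and Lemma~\ref{lem:dense}, the vectors $\zeta_1$ and $\zeta_2$ are total in $\E_1$ and $\E_2'$, respectively. Here $\mathcal C$ is spanned by the functions $\psi(g)\chi(gh)$ with $\psi\in\Cc(V_2)$, $\chi\in\Cc(V_1)$ and $(\supp\psi)^{-1}\supp\chi\subseteq V_0$.

In the coordinates $(g,gh)$, the measure $\mu_0$ over $x$ is $\alpha^x\times\alpha^x$. So for $z\in\Cc(V_2,\I)$ and $z'\in\Cc(V_1,\I)$,
\[
\braket{S^2_{c_1}(z\otimes\xi)}{S^1_{c_2}(z'\otimes\eta)}
=\braket{\xi}{\varphi\bigl(\alpha(z^\dagger a_1^\dagger a_2)\,\alpha(\overline{\chi_1}\chi_2z')\bigr)\eta}.
\]
Thus $\braket{S^2_{c_1}\zeta}{S^1_{c_2}\zeta'}=\braket{T^*_{a_1^\dagger a_2}\zeta}{T^*_{\chi_1\overline{\chi_2}}\zeta'}$ for all $\zeta\in\F^r_{V_2}$ and $\zeta'\in\F^r_{V_1}$. Insert $\zeta=U_{V_2}T_{u_1}\xi$ and $\zeta'=U_{V_1}T_{u_2}\eta$. By \eqref{eq:coefficient}, the left side of \eqref{eq:weak} is $\braket{L(f_1)\xi}{L(f_2)\eta}$.

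For the right side, let $c\in\Cc(X,d_2^*\A)$. Since $\mu_1=\alpha\circ\lambda_0$, we have $T_{w_1}^*S^0_c=T^*_{\lambda_0(c^\dagger w_1)}$ on $\F^r_{V_0}$. Hence \eqref{eq:coefficient} gives
\[
\braket{w_1\otimes\xi}{d_0^*(U)(w\otimes\eta)}=\braket\xi{L(\lambda_0(w_1^\dagger w))\eta}
\]
for $w=c\cdot(u\circ d_0)$ with $u\in\Cc(V_0,\A)$. Both sides are continuous in $w$. So this holds for all $w\in\Cc(X,d_1^*\A)$ with values in $\A_g\A_h$, and in particular for $w_2$. Now $w_1^\dagger w_2(g,h)=f_1(g)^*f_2(gh)$, and so $\lambda_0(w_1^\dagger w_2)=f_1^**f_2$ by \eqref{eq:star}. Thus the right side of \eqref{eq:weak} is $\braket\xi{L(f_1^**f_2)\eta}$.

This shows that \eqref{eq:prerep} implies \eqref{eq:cocycle}. Conversely, assume \eqref{eq:cocycle}. If $V_2^{-1}V_1\subseteq V_0$, the support conditions above are vacuous, and the sections $f_1$ and $f_2$ that occur are total in $\Cc(V_2,\A)$ and $\Cc(V_1,\A)$. So \eqref{eq:prerep} holds on these two spaces by continuity. The general case reduces to this one by Lemma~\ref{lem:charts}(2) and partitions of unity.
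\end{proof}

So a representation $(\varphi,U)$ gives a representation $L$ of $\Sec$ that is bounded by the $I$-norm. We call $L$ its \emph{integrated form}.

\section{Disintegration}
\label{sec:disintegrate}

Let $L$ be any representation of $\Sec$ on $\F$. It is continuous by Theorem~\ref{the:automatic}.

\begin{lemma}
\label{lem:phi}
There is a unique representation $\varphi$ of $A$ on $\F$ with $\varphi(a)L(f)=L(af)$ for all $a\in A$ and $f\in\Sec$.
\end{lemma}

\begin{proof}
For $a$ in the unitisation of $A$, we have $(af_1)^**f_2=f_1^**(a^*f_2)$. So the formula defines a $^*$-representation of this unitisation on the linear span of the vectors $L(f)\xi$. It is bounded because $\norm a^2-a^*a$ has a self-adjoint square root. Its restriction to $A$ is nondegenerate because $L$ is continuous and $A\cdot\Cc(V,\A)$ is total in $\Cc(V,\A)$.
\end{proof}

Fix a chart $V$. For each chart $W$, let $\Gamma_W$ be the space of compactly supported continuous sections $\Phi$ on $V\times_{r,r}W$ with $\Phi(g,k)\in\I_g\A_k\subseteq\A_k$. The sections $(b\boxtimes f)(g,k)=b(g)f(k)$ for $b\in\Cc(V,\I)$ and $f\in\Cc(W,\A)$ are total in $\Gamma_W$. Extend sections by zero to $V\times_{r,r}G$, and let $\Gamma$ be the sum of all $\Gamma_W$. For $\Phi,\Psi\in\Gamma$, put
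\begin{equation}
\label{eq:bracket}
[\Phi,\Psi](l)=\iint\Phi(g,k)^*\Psi(g,kl)\dd\alpha^{r(k)}(g)\dd\tilde\alpha_{r(l)}(k).
\end{equation}

\begin{lemma}
\label{lem:Theta}
We have $[\Phi,\Psi]\in\Sec$. There is a linear map $\Theta\colon\Gamma\to\Bound(\F,\F^r_V)$, continuous on each $\Gamma_W$, with
\[
\Theta(b\boxtimes f)=T_bL(f),\qquad\Theta(\Phi)^*\Theta(\Psi)=L([\Phi,\Psi]).
\]
\end{lemma}

\begin{proof}
Let $\Phi\in\Gamma_W$ and $\Psi\in\Gamma_{W'}$. The integrand in \eqref{eq:bracket} is a compactly supported continuous section on the space of all $(g,k,l)$ with $(g,k)\in V\times_{r,r}W$ and $kl\in W'$. This space is locally compact Hausdorff, being homeomorphic to $V\times_{r,r}W\times_{r,r}W'$. Apply Lemma~\ref{lem:fibre} to the map $(g,k,l)\mapsto l$. This gives $[\Phi,\Psi]\in\Sec$ and $\norm{L([\Phi,\Psi])}\le c\norm\Phi_\infty\norm\Psi_\infty$, where $c$ depends only on compact sets containing the supports.

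By \eqref{eq:star}, $[b\boxtimes f,b'\boxtimes f']=f^**(\alpha(b^\dagger b')f')$. Hence
\[
L([b\boxtimes f,b'\boxtimes f'])=(T_bL(f))^*\,T_{b'}L(f').
\]
So $b\boxtimes f\mapsto T_bL(f)$ extends to a continuous linear map $\Theta_W$ on $\Gamma_W$, and $\Theta_W(\Phi)^*\Theta_{W'}(\Psi)=L([\Phi,\Psi])$. If $\Phi_i\in\Gamma_{W_i}$ and $\sum\Phi_i=0$, then $T=\sum\Theta_{W_i}(\Phi_i)$ satisfies $T^*T=L([0,0])=0$. Thus the maps $\Theta_W$ combine to a map on $\Gamma$.
\end{proof}

\begin{proposition}
\label{pro:disintegrate}
There is a representation $(\varphi,U)$ of $(G,\A,\alpha)$ whose integrated form is $L$.
\end{proposition}

\begin{proof}
For $u\in\Cc(V,\A)$ and $f\in\Sec$, put $\Phi_{u,f}(g,k)=u(g)f(g^{-1}k)$. This belongs to $\Gamma$. To see this, assume $f\in\Cc(W',\A)$. Decompose the section $u(g)f(h)$ on $V\times_{s,r}W'$ by a partition of unity so that $gh$ stays in one chart on each piece. Then apply the homeomorphism $(g,h)\mapsto(g,gh)$ and use \eqref{eq:fibres}. The identity $\tilde\alpha\circ\lambda_1=\tilde\alpha\circ\lambda_0$ gives
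\begin{align*}
[\Phi_{u,f},\Phi_{u',f'}](l)&=\iint f(h)^*u(g)^*u'(g)f'(hl)\dd\tilde\alpha_{r(h)}(g)\dd\tilde\alpha_{r(l)}(h)\\
&=f^**(\tilde\alpha(u^\dagger u')f')(l).
\end{align*}
So $\Theta(\Phi_{u,f})^*\Theta(\Phi_{u',f'})=(T_uL(f))^*\,T_{u'}L(f')$. Hence there is an isometry
\[
U_V\colon\F^s_V\to\F^r_V,\qquad u\otimes L(f)\xi\mapsto\Theta(\Phi_{u,f})\xi.
\]

The vectors $\Theta(\Phi)\xi$ with $\Phi\in\Gamma_W$ and varying $W$ are total in $\F^r_V$. We show that they lie in the range of $U_V$. By a partition of unity, we may assume that $g^{-1}k$ lies in a fixed chart $W'$ for all $(g,k)\in\supp\Phi$. Then $(g,h)\mapsto\Phi(g,gh)$ is a compactly supported continuous section on the space of $(g,h)\in V\times_{s,r}W'$ with $gh\in W$, and it has values in $\A_g\A_h$. By Lemma~\ref{lem:dense}, it is a limit of sums of sections $u(g)f(h)$ with $u\in\Cc(V,\A)$, $f\in\Cc(W',\A)$ and $\supp u\cdot\supp f\subseteq W$. Since $\Theta$ is continuous on $\Gamma_W$ and the range of $U_V$ is closed, $U_V$ is unitary.

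For $b\in\Cc(V,r^*\A)$ and $\Phi\in\Gamma$, we have
\[
M_b\Theta(\Phi)=\Theta(b\Phi),\qquad
T_b^*\Theta(\Phi)=L\Bigl(k\mapsto\int b(g)^*\Phi(g,k)\dd\alpha^{r(k)}(g)\Bigr),
\]
where $(b\Phi)(g,k)=b(g)\Phi(g,k)$. Both formulas are clear for $\Phi=b'\boxtimes f$ and extend by continuity. Since $b\Phi_{u,f}=\Phi_{bu,f}$, the first one shows that $U_V$ intertwines the actions of $\Cz(V,r^*\A)$. The second one gives $T_b^*U_VT_uL(f)=L((b^\dagger u)*f)$. Hence
\begin{equation}
\label{eq:recover}
T_b^*U_VT_u=L(b^\dagger u).
\end{equation}
If $W\subseteq V$, then $U_V$ maps $\F^s_W$ into $\F^r_W$ because it is $\Cz(W)$-linear. By \eqref{eq:recover}, this restriction has the same matrix coefficients as $U_W$. So it is equal to $U_W$, and $(\varphi,U)$ is as in Definition~\ref{def:data}.

By \eqref{eq:coefficient} and \eqref{eq:recover}, the map built from $(\varphi,U)$ in Proposition~\ref{pro:glue} agrees with $L$ on all sections $b^\dagger u$. So it is equal to $L$ by continuity. Now \eqref{eq:cocycle} follows from Proposition~\ref{pro:cocycle}.
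\end{proof}

\section{Integration versus disintegration}
\label{sec:back}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Integration maps (1) onto (3) by Proposition~\ref{pro:disintegrate}. It is injective because $L$ determines $\varphi$ by Lemma~\ref{lem:nondegenerate} and then determines each $U_V$ by \eqref{eq:coefficient}. So every $L$ as in (3) is bounded by the $I$-norm and extends uniquely to $\Cst(G,\A,\alpha)$. This identifies (2) and (3). The claim about pre-representations is Corollary~\ref{cor:prerep}.

Let $J\colon\F_1\to\F_2$ be an isometry. If it intertwines $\varphi_1$ and $\varphi_2$, then $(\id\otimes J)T_u=T_uJ$ and $T_b^*(\id\otimes J)=JT_b^*$. So
\[
T_b^*\bigl((\id\otimes J)U_{1,V}-U_{2,V}(\id\otimes J)\bigr)T_u=JL_1(b^\dagger u)-L_2(b^\dagger u)J.
\]
Thus, in this case, $J$ intertwines $U_1$ and $U_2$ if and only if it intertwines $L_1$ and $L_2$. And if $J$ intertwines $L_1$ and $L_2$, then it intertwines $\varphi_1$ and $\varphi_2$ by Lemma~\ref{lem:nondegenerate}. Compatibility with tensor products holds because $(\varphi\otimes1,U\otimes1)$ integrates to $L\otimes1$ by \eqref{eq:coefficient}.

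Finally, let $B$ and $B'$ both have the universal property. Their identity representations correspond to nondegenerate $^*$-homomorphisms $\Phi\colon B\to\mathcal M(B')$ and $\Psi\colon B'\to\mathcal M(B)$. The two naturality properties imply that these are inverse to each other as morphisms. Then $\Phi(B)=\Phi(\Psi(B')B)=B'\Phi(B)\subseteq B'$, and likewise $\Psi(B')\subseteq B$. So $\Phi$ is an isomorphism $B\cong B'$.
\end{proof}

\begin{corollary}
\label{cor:envelope}
Every $\Cst$-seminorm on $\Sec(G,\A)$ is bounded by the $I$-norm. So $\Cst(G,\A,\alpha)$ is the enveloping $\Cst$-algebra of the abstract $^*$-algebra $\Sec(G,\A)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{the:main} to the representation of $\Sec$ on its Hausdorff completion in the given seminorm.
\end{proof}

For example, let a locally compact group $\Gamma$ act on a $\Cst$-algebra $B$. The usual $^*$-algebra $\Cc(\Gamma,B)$ is identified with $\Sec$ for the semidirect product bundle through a power of the modular function. So every $^*$-representation of $\Cc(\Gamma,B)$ on a Hilbert space is continuous. Continuous representations are bounded by the crossed product norm \cite[Corollary~2.46]{Williams}. Hence all of them are contractive for the $L^1$-norm. This removes the discreteness assumption from the untwisted case of \cite{Huang}.

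\section{Change of Haar system}
\label{sec:Haar}

\begin{theorem}
\label{the:Haar}
Let $\alpha_1$ and $\alpha_2$ be Haar systems on $G$. If $\Cst(G,\A,\alpha_1)$ and $\Cst(G,\A,\alpha_2)$ are both $\sigma$-unital, then they are isomorphic. The same statement holds for the reduced $\Cst$-algebras. In particular, if $G$ is second countable, then
\[
\Cst(G,\alpha_1)\cong\Cst(G,\alpha_2),\qquad\Cred(G,\alpha_1)\cong\Cred(G,\alpha_2).
\]
\end{theorem}

We are going to show that the canonical imprimitivity bimodule between the two $\Cst$-algebras is trivial as a right Hilbert module. The following criterion is the key to this. It needs no bound on the norms of the operators $R$, and we have no such bound in our application.

\begin{lemma}
\label{lem:modules}
Let $E_1$ and $E_2$ be countably generated Hilbert modules over a $\Cst$-algebra $B$. Let $j_i\colon\mathcal D\to E_i$ for $i=1,2$ be maps with dense image. Assume that for each finite subset $S\subseteq\mathcal D$, each $\eps>0$ and $\{i,i'\}=\{1,2\}$, there is an adjointable operator $R\colon E_i\to E_{i'}$ with $\norm{Rj_i(d)-j_{i'}(d)}<\eps$ for all $d\in S$. Then $E_1$ and $E_2$ are unitarily isomorphic.
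\end{lemma}

\begin{proof}
Choose a sequence $(d_n)_{n\ge1}$ in $\mathcal D$ whose image generates $E_i$ for both $i$. By assumption, there are adjointable operators $R_m\colon E_1\to E_2$ and $R_m'\colon E_2\to E_1$ with
\[
\lim_mR_mj_1(d_n)=j_2(d_n),\qquad\lim_mR'_mj_2(d_n)=j_1(d_n)
\]
for each $n$. Convergent sequences are bounded. So there are $t_n>0$ such that $t_n\norm{R_mj_1(d_n)}$ and $t_n\norm{R_m'j_2(d_n)}$ are at most $2^{-n}$ for all $m$. Then $t_n\norm{j_i(d_n)}\le2^{-n}$ as well. Hence
\[
P_i\colon\ell^2(B)\to E_i,\qquad(b_n)\mapsto\sum_nt_nj_i(d_n)b_n,
\]
is adjointable, and it has dense range. By dominated convergence,
\[
\norm{R_mP_1-P_2}\le\sum_nt_n\norm{R_mj_1(d_n)-j_2(d_n)}\to0.
\]
So $P_2^*=\lim P_1^*R_m^*$, and the range of $P_2^*$ lies in the closure of the range of $P_1^*$. By symmetry, the two ranges have the same closure $N\subseteq\ell^2(B)$.

The operator $(P_iP_i^*)^{1/2}$ has the same closed range as $P_i$ (see \cite[Proposition~3.7]{Lance}), namely, $E_i$. So the isometry $(P_iP_i^*)^{1/2}\xi\mapsto P_i^*\xi$ extends to a unitary $E_i\to N$. Thus $E_1\cong N\cong E_2$.
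\end{proof}

The operators $R$ will be convolutions with approximate units. The next lemma adapts the construction in \cite[Proposition~2.10]{MRW}; see also \cite{BHM2} for Fell bundles over Hausdorff groupoids. We write $*_\alpha$ for the convolution with respect to $\alpha$.

\begin{lemma}
\label{lem:approximate}
Let $\alpha$ and $\beta$ be Haar systems, possibly equal, and let $f_1,\dots,f_n\in\Sec$. There is a sequence $(e_m)$ of finite sums of elements $w*_\alpha w^*$ with $w\in\Sec$ such that $e_m*_\beta f_j\to f_j$ uniformly for each $j$, and all $e_m*_\beta f_j$ vanish outside a fixed compact set.
\end{lemma}

\begin{proof}
We may assume that $f_j\in\Cc(V_j,\A)$ for charts $V_j$. Let $K_j\subseteq V_j$ be a compact neighbourhood of $\supp f_j$, and let $C=\bigcup r(K_j)$. Fix $\eps>0$.

Let $x\in C$. The elements $f_j(g)f_j(g)^*$ for $g\in G^x\cap K_j$ form a compact subset of $\A_x$. So an approximate unit of $\A_x$ provides $a\in\A_x$ with $\norm{aa^*f_j(g)-f_j(g)}<\eps$ for all these $g$ and all $j$. Let $u_x$ be a continuous section on a chart $W_x\ni x$ with $u_x(x)=a$. After shrinking $W_x$, we have $W_xW_x^{-1}\supp f_j\subseteq K_j$ and
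\begin{equation}
\label{eq:close}
\norm{u_x(h)u_x(h')^*f_j(h'h^{-1}g)-f_j(g)}<\eps
\end{equation}
for all $h,h'\in W_x$ and $g\in K_j$ for which $h'h^{-1}g$ is defined. Otherwise, there would be nets of counterexamples with $h,h'\to x$ and with $g$ in $\supp f_j$ or in $K_j$, respectively. Along a subnet, $g$ converges to a point $g_0\in G^x$ in the same compact set, and then $h'h^{-1}g\to g_0$. This is impossible because $K_j$ is a neighbourhood of $\supp f_j$, the section $f_j$ is continuous on the open set $V_j$, and the norm is upper semicontinuous.

Since $\alpha$ has full support, there are finitely many $x_i\in C$ and nonnegative $\chi_i\in\Cc(W_{x_i})$ with $\sum\alpha(\chi_i)>0$ on $C$. Multiplying them by a function of the range, we arrange that $\sum\alpha(\chi_i)=1$ on $C$. For $\delta>0$, put
\[
\tau_i=\tilde\beta(\chi_i)\circ s,\qquad p_i=\chi_i\cdot(\tau_i+\delta)^{-1/2},\qquad w_i=p_iu_{x_i},\qquad e=\sum_iw_i*_\alpha w_i^*.
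\]
Fubini's Theorem and the invariance of $\beta$ give
\[
e*_\beta f_j(g)=\sum_i\iint w_i(h)w_i(h')^*f_j(h'h^{-1}g)\dd\tilde\beta_{s(h)}(h')\dd\alpha^{r(g)}(h).
\]
This vanishes for $g\notin K_j$. The total mass of the weights $p_i(h)p_i(h')$ in this formula is $m_\delta(r(g))$, where
\[
m_\delta=\sum_i\alpha\Bigl(\chi_i\cdot\frac{\tau_i}{\tau_i+\delta}\Bigr).
\]
Since $\beta$ has full support, $\tau_i>0$ wherever $\chi_i>0$. So $m_\delta$ increases to $1$ on $C$ for $\delta\searrow0$, and the convergence is uniform by Dini's Theorem. For small $\delta$, \eqref{eq:close} now gives $\norm{e*_\beta f_j-f_j}_\infty<2\eps$. The sets $K_j$ do not depend on $\eps$.
\end{proof}

Let $H$ be the product of $G$ and the pair groupoid on $\{1,2\}$. Give it the Fell bundle pulled back from $\A$ and the Haar system whose measure at the unit $(x,i)$ is $\sum_j\alpha_j^x\times\delta_{(i,j)}$. Its convolution algebra $\Sec(H)$ is a direct sum of four copies of $\Sec$. Write $f_{ij}$ for the copy of $f\in\Sec$ on $G\times\{(i,j)\}$, and $*_j$ for $*_{\alpha_j}$. Then
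\[
f_{ij}*f'_{jk}=(f*_jf')_{ik},\qquad(f_{ij})^*=(f^*)_{ji},
\]
and $f_{ij}*f'_{j'k}=0$ for $j\ne j'$. Let $\Lambda$ be either the full or the reduced $\Cst$-algebra for $H$, and let $\Lambda_{ij}$ be the closure of $\{f_{ij}:f\in\Sec\}$. If $(e_m)$ is chosen as in Lemma~\ref{lem:approximate} with $\beta=\alpha_j$ for a finite set containing $f$, then
\begin{equation}
\label{eq:transport}
(e_m)_{ij}*f_{jk}\to f_{ik}
\end{equation}
in the $I$-norm of $H$, and hence in $\Lambda$. So $\Lambda_{ij}\Lambda_{jk}=\Lambda_{ik}$, and $\Lambda_{ij}$ is a $\Lambda_{ii},\Lambda_{jj}$-imprimitivity bimodule.

\begin{lemma}
\label{lem:corner}
The map $f\mapsto f_{ii}$ identifies $\Lambda_{ii}$ with $\Cst(G,\A,\alpha_i)$ in the full case and with $\Cred(G,\A,\alpha_i)$ in the reduced case.
\end{lemma}

\begin{proof}
We may take $i=1$. The regular representation of $H$ at $(x,j)$ acts on the direct sum of $L^2(G_x,\A,\tilde\alpha_{1,x})$ and $L^2(G_x,\A,\tilde\alpha_{2,x})$. The element $f_{11}$ acts on the first summand by the regular representation for $\alpha_1$ and on the second by zero. This proves the reduced case.

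In the full case, let $B=\Cst(G,\A,\alpha_1)$. Clearly, $\norm{f_{11}}_\Lambda\le\norm f_B$. On the span of all $f_{11}$ and $f_{21}$, define a $B$-valued form by $\braket\xi\eta=\xi^**\eta$. We claim that it is positive. The two summands are orthogonal, so we only need $f^**_2f\ge0$ in $B$. Use Lemma~\ref{lem:approximate} with $\alpha=\alpha_1$ and $\beta=\alpha_2$. By \eqref{eq:transport}, $f^**_2f$ is the limit in the $I$-norm of the elements $f^**_2e_m*_2f$. By associativity in $\Sec(H)$, these are sums of terms
\[
f^**_2(w*_1w^*)*_2f=(w^**_2f)^**_1(w^**_2f)\ge0.
\]
So the Hausdorff completion for this form is a Hilbert $B$-module, and it contains $B$. Left convolution by $\Sec(H)$ preserves the null space by the Cauchy--Schwarz inequality. By Theorem~\ref{the:automatic} and Corollary~\ref{cor:envelope} for $H$, it extends to a $^*$-homomorphism on $\Lambda$. Since $f_{11}$ acts on $B$ by left multiplication with $f$, we get $\norm f_B\le\norm{f_{11}}_\Lambda$.
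\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Haar}]
Let $B=\Lambda_{11}$ and $E_i=\Lambda_{i1}$. Then $\Comp(E_i)\cong\Lambda_{ii}$ is $\sigma$-unital by Lemma~\ref{lem:corner} and the hypothesis. So $E_i$ is countably generated \cite[Proposition~6.7]{Lance}. Let $\mathcal D=\Sec$ and $j_i(f)=f_{i1}$. Left multiplication with $(e_m)_{i'i}$ is an adjointable operator $E_i\to E_{i'}$. So \eqref{eq:transport} verifies the remaining assumption in Lemma~\ref{lem:modules}. Thus $E_2\cong E_1$, and
\[
\Lambda_{22}\cong\Comp(E_2)\cong\Comp(E_1)\cong\Lambda_{11}.
\]
If $G$ is second countable and the bundle is trivial, then all these $\Cst$-algebras are separable and hence $\sigma$-unital.
\end{proof}

\begin{remark}
Two unitaries $E_2\to E_1=B$ differ by a unitary multiplier of $B$. So the isomorphism above is canonical up to inner automorphisms. Such a unitary maps $E_2J$ onto $E_1J$ for each ideal $J$ in $B$. Hence the isomorphism induces the Rieffel correspondence on ideals. In particular, the isomorphism of the full $\Cst$-algebras descends to the reduced ones.
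\end{remark}

Two examples show what cannot be improved in Theorem~\ref{the:Haar}.

\begin{example}
\label{exa:pair}
Let $Y$ be a compact Hausdorff space and $G=Y\times Y$. A Radon measure $\nu$ on $Y$ with full support gives the Haar system $\delta_x\times\nu$. The kernels of finite rank are dense in the $I$-norm and form a directed union of matrix algebras. So both the full and the reduced $\Cst$-algebra are $\Comp(L^2(Y,\nu))$.

Let $Y=\{0,1\}^{\mathbb R}$. This space is separable by the Hewitt--Marczewski--Pondiczery Theorem. So it carries an atomic measure $\nu$ with full support, and then $L^2(Y,\nu)$ is separable. For the Haar measure of the compact group $Y$, the characters form an uncountable orthonormal basis. So one of the two $\Cst$-algebras is separable and the other is not even $\sigma$-unital.

Now let $Y=[0,1]$, once with the Lebesgue measure and once with an atom added. The two $\Cst$-algebras are isomorphic. But no isomorphism matches the two copies of $\Cz(G^0)$ in their multiplier algebras. It would be implemented by a unitary and would identify the two algebras $L^\infty(Y,\nu)$, of which only the second has a minimal projection. So the description of representations by pairs $(\varphi,U)$ depends on the Haar system even when the $\Cst$-algebra does not.
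\end{example}

\end{document}
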